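\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{crl}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\newtheorem{exa}{Example}[section]

\def\Z{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}

\title{A Parity Projecting Virtual Knots\\ onto Classical Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A weak parity divides the crossings of all diagrams of a virtual knot
into even and odd ones, so that erasing the odd crossings respects the
Reidemeister moves. We construct a weak parity for which the result is
always a classical knot and for which classical diagrams have no odd
crossings. Such a parity was previously available only for knots in a
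fixed surface. Ours takes values in a quotient of the surface group
which changes only by a free factor under stabilisation.

We then determine all knots that can be obtained from a given virtual
knot by a weak parity. Finally, we show that no weak parity turns every
diagram into a classical diagram, and that no weak parity of flat
diagrams gives a projection onto classical knots.
\end{abstract}

\tableofcontents

\section{Introduction}

A parity in the sense of Manturov~\cite{Man10} marks the crossings of
virtual knot diagrams as even or odd. Erasing the odd ones gives a
well-defined {\em functorial map} on knots. For this purpose weaker
axioms suffice, and one speaks of a {\em weak parity}. Ilyutko, Manturov
and Nikonov~\cite{IMN} found the source of all parities of a knot in a
fixed surface: a crossing cuts off a loop, and the universal parity
records the homology class of this loop. They also explained the
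obstacle for virtual knots, where a single Reidemeister move may change
the surface.

Here we use their idea to solve the {\em projection problem}, which goes
back to Manturov~\cite{FunMap,Man13}: is there a weak parity whose
functorial map turns every virtual knot into a classical knot?
Crossings of kinks are required to be even, since otherwise one could
call every crossing odd.

Three partial answers were known. The Gaussian parity, its index
versions and their iterates get only as far as almost classical
knots~\cite{BGHNW}. Manturov~\cite{Man13} defined projections onto
classical knots by deleting chords, but the deleted chords do not form a
weak parity; see~\cite{ChS} for recent work on his construction. The
closest result is due to Nikonov~\cite{Nik}, following~\cite{FunMap}. He
described the weak parities of a knot in a fixed surface by replacing
homology with homotopy. On Kuperberg's minimal surface~\cite{Kup} this
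assigns a classical knot to each virtual knot. However, it gives no
parity to the crossings of the other diagrams, and the same rule applied
to their surfaces is not invariant (Example~\ref{exa:trefoil}).

We keep the principle that a crossing is read through its loop, and we
change the group in which the loop is read. We divide the surface group
until no non-trivial loop on the top of the thickened surface is
homotopic, in the complement of the knot, to a loop on the bottom. The
main point is that the resulting group embeds in the corresponding group
of every stabilisation. This gives the required parity
(Theorem~\ref{thm:main}). On a minimal surface it agrees with Nikonov's;
what is new is that it is defined on all diagrams and obeys the axioms
under all virtual moves. The same group yields a complete list of the
functorial images of a virtual knot (Theorem~\ref{thm:all}). The idea of
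detecting destabilisations in the group of the complement also appears
in~\cite{CSW}.

Section~\ref{sec:def} fixes the terminology. In Section~\ref{sec:group}
we construct the group and follow it through a stabilisation.
Sections~\ref{sec:proj} and~\ref{sec:all} contain the two theorems just
mentioned. The last section gives their consequences and shows that the
projection theorem cannot be strengthened in two natural directions.

\section{Basic definitions}\label{sec:def}

\subsection{Virtual knots and surfaces}

All knots are oriented. We identify a virtual diagram with its Gauss
diagram and allow all oriented versions of the Reidemeister moves. A
diagram is {\em classical} if it can be drawn on the sphere. A virtual
knot is classical if it has a classical diagram.

A {\em realisation} of a diagram $D$ is a drawing $(\Sigma,D)$ of it on a
closed connected oriented surface, with no virtual crossings. It
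determines a knot $K\subset\Sigma\times I$. A {\em stabilisation} removes
small discs around two points of $\Sigma\setminus D$ and glues in an
annulus. We use two standard facts~\cite{CKS,KK}.
\begin{enumerate}
\item Up to orientation-preserving homeomorphism, every realisation of
$D$ is obtained by stabilisations from a single one, the {\em Carter
surface}, on which all faces of $D$ are discs.
\item Every Reidemeister move on $D$ can be performed inside a disc on
some realisation of $D$.
\end{enumerate}

\begin{definition}
A realisation is {\em irreducible} if there is no essential simple closed
curve $c\subset\Sigma$ such that $K$ can be isotoped off $c\times I$.
\end{definition}

If such a curve exists, it can be taken non-separating, because a
separating one has a side of positive genus without the knot. After
Reidemeister moves on $\Sigma$ the realisation is then a stabilisation of
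another one. Hence every realisation can be brought to an irreducible one
by moves and destabilisations. By Kuperberg's theorem~\cite{Kup}, an
irreducible realisation of a virtual knot $\K$ has the least possible
genus $g(\K)$.

\subsection{Weak parities}

\begin{definition}\label{def:weak}
A {\em weak parity} $\psi$ on a virtual knot $\K$ declares each crossing
of each diagram of $\K$ even or odd, subject to the following conditions.
\begin{enumerate}
\item Isomorphisms of Gauss diagrams preserve parity, and a crossing
which survives a Reidemeister move keeps its parity.
\item The crossing of a first move is even.
\item The two crossings of a second move have the same parity.
\item Among the three crossings of a third move, the number of odd ones
is not $1$.
\end{enumerate}
\end{definition}

These are the pseudoparities of~\cite{IMN} with condition~2 added. Let
$f_\psi(D)$ be the diagram obtained from $D$ by deleting the odd chords.
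Each move on $D$ changes $f_\psi(D)$ by a move of the same kind or not at
all. So the virtual knot $f_\psi(\K)$ is well defined~\cite{Man10,IMN}.

\subsection{Parities and coverings}

Choose a base point $*$ on $D$, away from the crossings. Put
$\pi=\pi_1(\Sigma,*)$ and let $\kappa\in\pi$ be the class of the whole
diagram. For a crossing $v$, let $\lambda_v^+$ and $\lambda_v^-$ be the
paths along $D$ from $*$ to the upper and to the lower passage through
$v$. Put
$$
\delta_v=\lambda_v^+(\lambda_v^-)^{-1}\in\pi .
$$
This is the homotopical version of the half of the diagram at $v$ used
in~\cite{IMN}. When $*$ slides along $D$, the change of base point
preserves $\kappa$ and preserves $\delta_v$ up to multiplication by
powers of $\kappa$ on either side. So for a subgroup $H\ni\kappa$ the
condition $\delta_v\in H$ does not depend on the position of~$*$.

For such a subgroup, $D$ lifts to a closed curve $D_H$ through the base
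point of the covering $\Sigma_H\to\Sigma$ associated with $H$.

\begin{lemma}[cf.~\cite{FunMap,Nik}]\label{lem:cover}
Call $v$ even if $\delta_v\in H$. The even crossings are exactly the
images of the crossings of $D_H$. Under a Reidemeister move in a disc on
$\Sigma$ missing $*$, surviving crossings keep their parity, and
conditions 2--4 of Definition~\ref{def:weak} hold.
\end{lemma}

\begin{proof}
The lifts of $\lambda_v^+$ and $\lambda_v^-$ end at the same point if and
only if $\delta_v\in H$. This proves the first claim. A move in a disc
does not change $\delta_v$ for a surviving crossing. Each arc of $D$ in
the disc lifts, as a part of $D_H$, to one sheet over the disc. A
crossing in the disc is even precisely when its two arcs lift to the same
sheet. This is an equivalence relation on the arcs, which gives
conditions 2--4.
\end{proof}

\begin{exa}\label{exa:trefoil}
Taking $H=\langle\kappa\rangle$ on the Carter surface of each diagram
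does not give a weak parity. For the standard diagram of the trefoil this
surface is a sphere, and all crossings are even. Join two of its bigons
by a handle and perform a second move through the handle. The Carter
surface becomes a torus, with $\kappa=1$. Two of the three old crossings
have a half which separates the two bigons. These halves are essential on
the torus, so the two crossings have become odd.
\end{exa}

\section{The group of a diagram}\label{sec:group}

\subsection{Triples and their reductions}

\begin{definition}
A {\em triple} $\tau=(G,\alpha,\beta)$ over a group $\pi$ consists of a
group $G$ with a homomorphism $p\colon G\to\pi$ and two homomorphisms
$\alpha,\beta\colon\pi\to G$ such that $p\alpha=p\beta=\mathrm{id}$. The
triple is {\em reduced} if $\alpha(\gamma)$ and $\beta(\delta)$ are
conjugate in $G$ only when $\gamma=\delta=1$.
\end{definition}

A realisation $(\Sigma,D)$ has a natural triple $\tau(\Sigma,D)$ over
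$\pi_1(\Sigma,*)$. Let $M$ be the exterior of $K$ in $\Sigma\times I$,
with base point over $*$ on the boundary torus. Put $G=\pi_1M$. The map
$p$ is induced by the projection to $\Sigma$; its kernel is normally
generated by the meridian. The maps $\alpha$ and $\beta$ are induced by
the inclusions of the top $\Sigma\times1$ and the bottom $\Sigma\times0$.
They are defined up to conjugation by elements of $\ker p$, which affects
nothing below.

For a normal subgroup $N$ of $\pi$, let $\tau/N$ be the triple over
$\pi/N$ whose group is the quotient of $G$ by the normal closure of
$\alpha(N)\cup\beta(N)$. Call $N$ {\em admissible} if $\tau/N$ is
reduced.

\begin{lemma}\label{lem:least}
Every triple has a least admissible subgroup $N(\tau)$.
\end{lemma}

\begin{proof}
The whole group $\pi$ is admissible. Let $N$ be the intersection of all
admissible subgroups. If $\alpha(\gamma)$ and $\beta(\delta)$ are
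conjugate in the group of $\tau/N$, they are conjugate in the group of
$\tau/N'$ for every admissible $N'$. So $\gamma$ and $\delta$ lie in
every $N'$, and hence in $N$.
\end{proof}

We call $\bar\tau=\tau/N(\tau)$ the {\em reduction} of $\tau$. We write
$\bar G$ for its group and put $\Pi=\pi/N(\tau)$. If $N_1$ is a normal
subgroup of $\pi$ contained in $N(\tau)$, then $\tau$ and $\tau/N_1$ have
the same reduction.

\begin{definition}
The group $\Pi=\Pi(\Sigma,D)$ obtained from $\tau(\Sigma,D)$ is the {\em
parity group} of the realisation.
\end{definition}

A Reidemeister move on $\Sigma$ is an isotopy of $K$ fixing the top and
the bottom. It gives an isomorphism of triples which is the identity on
$\pi$. Hence it does not change $N(\tau)$.

\subsection{Adding a handle}

For $g\in\ker p$ define a triple $\tau^g$ over $\pi*\langle t\rangle$,
where $t$ has infinite order. Its group is $G*\langle t\rangle$, and
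$p,\alpha,\beta$ are extended by
$$
p(t)=t,\qquad \alpha(t)=t,\qquad \beta(t)=g^{-1}t .
$$

\begin{lemma}\label{lem:handle}
Let $\bar g$ be the image of $g$ in $\bar G$. The reduction of $\tau^g$
is $\bar\tau$ if $\bar g\in\alpha(\Pi)\beta(\Pi)$, and it is
$\bar\tau^{\bar g}$ otherwise. The natural maps from $\bar G$ and $\Pi$
to the groups of this reduction are isomorphisms in the first case, and
the inclusions into $\bar G*\langle t\rangle$ and $\Pi*\langle t\rangle$
in the second.
\end{lemma}

\begin{proof}
The subgroup $\pi\cap N(\tau^g)$ is admissible for $\tau$, since a
conjugacy in the corresponding quotient of $G$ maps to a conjugacy in the
reduction of $\tau^g$. Thus $N(\tau)\subset N(\tau^g)$. Dividing by the
normal closure of $N(\tau)$, we may assume that $\tau$ is reduced. There
are two cases.

1) Let $g\in\alpha(\pi)\beta(\pi)$. Since $p(g)=1$, we have
$g=\alpha(\gamma)\beta(\gamma)^{-1}$ for some $\gamma\in\pi$. For
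$u=\gamma^{-1}t$ we get
$$
\beta(u)=\beta(\gamma)^{-1}g^{-1}t=\alpha(\gamma)^{-1}t=\alpha(u).
$$
So $u$ lies in every admissible subgroup. Dividing $\tau^g$ by the normal
closure of $u$ eliminates $t$ and returns $\tau$, which is reduced.

2) Let $g\notin\alpha(\pi)\beta(\pi)$. We must show that $\tau^g$ is
reduced. Suppose that $\alpha(\gamma)$ and $\beta(\delta)$ are conjugate
in $G*\langle t\rangle$. Applying $p$, we see that $\gamma$ and $\delta$
are conjugate. If they are conjugate into $\pi$, we may assume that they
lie in $\pi$. The retraction $G*\langle t\rangle\to G$ then shows that
$\alpha(\gamma)$ and $\beta(\delta)$ are conjugate in $G$, so
$\gamma=\delta=1$.

Otherwise we may assume that
$$
\gamma=t^{\varepsilon_1}\gamma_1\cdots t^{\varepsilon_k}\gamma_k,\qquad
\delta=t^{\eta_1}\delta_1\cdots t^{\eta_l}\delta_l
$$
are cyclically reduced. Here $k,l\ge1$, the exponents are $\pm1$, the
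coefficients lie in $\pi$, and a coefficient standing cyclically between
opposite exponents is not $1$. Then $\alpha(\gamma)$ is the word with
coefficients $\alpha(\gamma_i)$. The element $\beta(\delta)$ is conjugate
to the word with exponents $\eta_j$ whose $j$-th coefficient is given by
the table
$$
\begin{array}{c|cccc}
(\eta_j,\eta_{j+1})&(+,+)&(-,-)&(+,-)&(-,+)\\ \hline
\text{coefficient}&\beta(\delta_j)g^{-1}&g\beta(\delta_j)&\beta(\delta_j)&
g\beta(\delta_j)g^{-1}
\end{array}
$$
Both words are cyclically reduced, because $\alpha$ and $\beta$ are
injective. By the conjugacy theorem for free
products~\cite[Chapter~IV]{LS}, they agree up to a cyclic shift. So
$\alpha(\gamma_1)$ equals an entry of the table, in the column
$(\varepsilon_1,\varepsilon_2)$, with indices read cyclically. In the
first two columns this gives $g\in\alpha(\pi)\beta(\pi)$. In the last two
it makes $\alpha(\gamma_1)$ conjugate to $\beta(\delta_j)$ in $G$, with
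$\gamma_1\ne1$. Both are impossible.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $(\Sigma',D)$ be a stabilisation of $(\Sigma,D)$. Then the reduction
of $\tau(\Sigma',D)$ is the reduction of $\tau(\Sigma,D)^g$ for some $g$.
In particular, $\Pi(\Sigma',D)$ is either $\Pi(\Sigma,D)$ or
$\Pi(\Sigma,D)*\Z$. The inclusion $\Pi(\Sigma,D)\to\Pi(\Sigma',D)$
preserves the class of every loop in $D$.
\end{lemma}

\begin{proof}
Let the handle be attached at $x_1,x_2$, and let $c$ be its core circle.
The annulus $c\times I$ misses $K$, so $\alpha(c)$ and $\beta(c)$ are
conjugate. Hence $c$ lies in every admissible subgroup, and we may divide
by its normal closure.

This amounts to collapsing $c\times I$ to an interval. On the level of
fundamental groups the result is $M$ with the arcs $v_i=x_i\times I$
identified. It lies over $\Sigma$ with $x_1$ and $x_2$ identified. The
two groups are $G*\Z$ and $\pi*\Z$.

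Orient the $v_i$ downwards and base loops temporarily at the top of
$v_1$. Let $w$ be a path in $\Sigma$ from $x_1$ to $x_2$, with copies
$w^+$ on the top and $w^-$ on the bottom. After the identification $w$
becomes the new generator $t$, and $\alpha(t)=w^+$ is the new free
generator of $G*\Z$. Also $\beta(t)=v_1w^-v_1^{-1}$. The loop
$g=w^+v_2(w^-)^{-1}v_1^{-1}$ in $M$ satisfies $p(g)=1$, and after the
identification $g=\alpha(t)\beta(t)^{-1}$. So the quotient triple is
$\tau(\Sigma,D)^g$. Now apply Lemma~\ref{lem:handle}. None of these
operations touches $D$.
\end{proof}

\subsection{Irreducible realisations}

We need the annulus theorem in the following form~\cite{CF,JS,Joh}. {\em
Let $M$ be a compact orientable irreducible $3$-manifold with
incompressible boundary, and let $F_0\ne F_1$ be components of
$\partial M$. If a non-trivial loop in $F_0$ is freely homotopic in $M$
to a loop in $F_1$, then some embedded incompressible annulus has one
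boundary circle in $F_0$ and the other in $F_1$.} Indeed, the singular
annulus is essential, so it can be homotoped into a component of the
characteristic submanifold. That component is an $I$-bundle or a Seifert
piece meeting both $F_0$ and $F_1$, and it contains a vertical annulus
joining them.

\begin{lemma}\label{lem:irr}
If $(\Sigma,D)$ is irreducible, then $\Pi(\Sigma,D)=\pi$ and $\bar G=G$.
If moreover $\Sigma\ne S^2$, then $M$ is irreducible and has
incompressible boundary.
\end{lemma}

\begin{proof}
For $\Sigma=S^2$ the group $\pi$ is trivial. Let $\Sigma\ne S^2$. A
sphere in $M$ bounds a ball in $\Sigma\times I$. This ball cannot contain
$K$, for then $K$ could be shrunk and moved off an essential vertical
annulus. So $M$ is irreducible. The top and the bottom are incompressible
already in $\Sigma\times I$. If the torus were compressible, $M$ would be
a solid torus, which it is not.

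Suppose that the triple is not reduced. Then the annulus theorem gives an
embedded annulus in $M$ running from an essential curve on the top to the
bottom. In $\Sigma\times I$ such an annulus is isotopic to $c\times I$
for an essential simple closed curve $c$~\cite[Section~3]{Wal}. This
contradicts the irreducibility of the realisation. Hence $N(\tau)=1$.
\end{proof}

\section{The projection}\label{sec:proj}

\begin{definition}\label{def:psi}
A crossing $v$ of a realisation $(\Sigma,D)$ is {\em $\psi_0$-even} if
the image of $\delta_v$ in $\Pi(\Sigma,D)$ is a power of the image of
$\kappa$. Otherwise it is {\em $\psi_0$-odd}.
\end{definition}

\begin{theorem}\label{thm:main}
The rule $\psi_0$ does not depend on the realisation and is a weak parity
on every virtual knot. All crossings of a classical diagram are even. For
every virtual knot $\K$ the knot $f_{\psi_0}(\K)$ is classical. Thus
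$f_{\psi_0}$ is a projection of virtual knots onto classical knots.
\end{theorem}

\begin{proof}
The rule is preserved by homeomorphisms and by slides of the base point.
Under a stabilisation the parity group embeds in the new one, and
$\kappa$ and all $\delta_v$ are preserved (Lemma~\ref{lem:stab}). So
$\delta_v$ is a power of $\kappa$ in one group if and only if it is so in
the other. Every realisation comes from the Carter surface by
stabilisations, so the rule depends only on the Gauss diagram.

Perform a given Reidemeister move in a disc on a suitable realisation,
with the base point outside the disc. The subgroup
$H=\langle\kappa\rangle N(\tau)$ of $\pi$ is the same before and after
the move, and $v$ is even exactly when $\delta_v\in H$. By
Lemma~\ref{lem:cover}, $\psi_0$ is a weak parity.

A classical diagram has a realisation with $\pi=1$, so all its crossings
are even.

Finally, we may compute $f_{\psi_0}(\K)$ from any diagram of $\K$. Take
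one with an irreducible realisation $(\Sigma,D)$. By
Lemma~\ref{lem:irr}, $H=\langle\kappa\rangle$. By Lemma~\ref{lem:cover},
$f_{\psi_0}(D)$ is the Gauss diagram of $D_H$. The surface $\Sigma_H$ is
oriented and has cyclic fundamental group. So it is a sphere, a plane or
an open annulus, and $D_H$ is a classical diagram.
\end{proof}

\begin{rk}
The definition of $\psi_0$ uses only the given diagram. No minimal
surface and no sequence of moves has to be chosen. In
Example~\ref{exa:trefoil} the three old crossings stay $\psi_0$-even,
because the core of the handle dies in the parity group.
\end{rk}

\section{All functorial images of a virtual knot}\label{sec:all}

Fix an irreducible realisation $(\Sigma_0,D_0)$ of $\K$. Denote the
objects attached to it by $K_0$, $M_0$, $G_0$, $\pi_0$, $p_0$.

\begin{definition}
A {\em symmetry} is an orientation-preserving homeomorphism of
$\Sigma_0\times I$ which preserves the top, the bottom and the oriented
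knot $K_0$, and fixes the base point on $K_0$. A subgroup
$H\subset\pi_0$ is {\em symmetric} if it contains $\kappa$ and is
invariant under all symmetries. We write $\K_H$ for the virtual knot
represented by $(D_0)_H$.
\end{definition}

\begin{theorem}\label{thm:all}
The knots $f_\psi(\K)$, where $\psi$ runs over all weak parities on $\K$,
are exactly the knots $\K_H$ with $H$ symmetric. More precisely, the rule
``$v$ is even if $\delta_v\in H$'' on the diagrams of $K_0$ in $\Sigma_0$
extends to a weak parity on all diagrams of $\K$ whenever $H$ is
symmetric, and every weak parity on $\K$ restricts to such a rule.
\end{theorem}

We deduce the theorem from two lemmas. The first concerns a fixed surface
and is essentially Nikonov's~\cite{Nik}; we include a proof in the form
needed here. The second controls closed chains of virtual moves.

\begin{lemma}\label{lem:fixed}
Let $\psi$ be a weak parity on $\K$ and let $(\Sigma,D)$ be a
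realisation. There is a subgroup $H\ni\kappa$ of $\pi$ with the following
property. In every diagram obtained from $D$ by an isotopy of $K$ fixing
the base point, a crossing $v$ is even if and only if $\delta_v\in H$.
\end{lemma}

\begin{proof}
First consider only diagrams obtained by moves away from $*$. Replace a
short arc just after $*$ by an {\em overpass}. By this we mean an arc
homotopic to it in $\Sigma$ which lies above the rest of the diagram and
in which, at each self-crossing, the earlier passage is on top. A generic
homotopy of an overpass is realised by Reidemeister moves. Every element
of $\pi$ equals $\delta_a$ for a crossing $a$ of some overpass with the
rest of the diagram.

We claim that the parity of $a$ depends only on $\delta_a$. Indeed, $a$
can be slid along the lower strand to a fixed point just after the
overpass. By a second move it can be replaced by a crossing with the same
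$\delta$ and the same parity, at which the overpass runs in the opposite
direction. After this normalisation, two overpasses with the same
$\delta_a$ are homotopic relative to a neighbourhood of $a$, so the two
crossings have the same parity. Moves on the rest of the diagram can be
performed underneath the overpass and do not affect $a$.

Denote this parity by $\psi(\gamma)$, where $\gamma=\delta_a$, and let
$H$ be the set of even $\gamma$. A small kink of the overpass, made
forwards or backwards, shows that $1$ and $\kappa^{-1}$ lie in $H$.

Let $v$ be any crossing and let $\gamma\in\pi$. Lead an overpass to $v$
and across both strands near $v$, so that its crossing with the upper
strand has class $\gamma$. Its crossing with the lower strand then has
class $\gamma\delta_v$. The three crossings admit a third move. Hence the
number of odd values among
$$
\psi(v),\qquad\psi(\gamma),\qquad\psi(\gamma\delta_v)
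$$
is not $1$. Taking $\gamma=1$ gives $\psi(v)=\psi(\delta_v)$. Every
element of $\pi$ occurs as some $\delta_v$, so the same relation shows
that $H$ is closed under products and inverses.

A general isotopy consists of moves away from the base point and short
slides of the base point. Every element of $\pi$ is the class of a
crossing created by moves away from a given short arc. So the subgroups
obtained for the two ends of that arc correspond under the change of base
point. Thus $H$ is carried along by the isotopy.
\end{proof}

By a {\em chain} we mean a sequence of Reidemeister moves on surfaces,
slides of the base point, orientation-preserving homeomorphisms,
stabilisations and destabilisations. Any two realisations of $\K$ are
joined by a chain.

\begin{lemma}\label{lem:chain}
Let $\Sigma_0\ne S^2$. Each chain from $(\Sigma_0,D_0)$ to $(\Sigma,D)$
determines an embedding $J\colon G_0\to\bar G(\Sigma,D)$. If the chain is
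closed, then $J$ is an automorphism of $G_0$ induced by a symmetry.
\end{lemma}

\begin{proof}
The manifold $M_0$ is irreducible and has incompressible boundary. So
$G_0$ is not a non-trivial free product~\cite[Theorem~7.1]{Hem}. It
contains the group $P\cong\Z^2$ of the boundary torus, so it is not
cyclic. Let $A_0,B_0\subset G_0$ be the groups of the top and the bottom.
They too are neither cyclic nor non-trivial free products. By the Kurosh
theorem, a subgroup of a free product $X*\Z$ with these two properties is
conjugate into $X$. Distinct conjugates of $X$ intersect trivially.

Starting from the identity, we carry along the chain an embedding $J$
with two properties:
\begin{itemize}
\item[(a)] $J$ maps $P$ onto the image of the torus group, by the
isomorphism induced by an orientation-preserving homeomorphism of tori
which respects the oriented meridian;
\item[(b)] $J(A_0)$ is conjugate into $\alpha(\Pi)$, and $J(B_0)$ is
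conjugate into $\beta(\Pi)$.
\end{itemize}
By Lemmas~\ref{lem:handle} and~\ref{lem:stab}, each step of the chain
gives an isomorphism of the groups $\bar G$, or an inclusion
$\bar G\subset\bar G*\Z$ traversed in one of the two directions. For an
isomorphism, or for an inclusion traversed forwards, we compose $J$ with
it.

Suppose that we pass from $\bar G*\Z$ to $\bar G$. The group $J(G_0)$
lies in a conjugate of $\bar G$ and contains the non-trivial subgroup
$J(P)\subset\bar G$. So it lies in $\bar G$, and we keep the same map
$J$. The group $J(A_0)$ is conjugate into
$\alpha(\Pi*\Z)=\alpha(\Pi)*\Z$, and hence into $\alpha(\Pi)$. Applying
the retraction $\bar G*\Z\to\bar G$, we may take the conjugating element
in $\bar G$. The same argument applies to $B_0$. So (a) and (b) persist.

This transport of embeddings commutes with precomposition by maps
$G_0\to G_0$, and it is undone by the reverse chain. For a closed chain
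it follows that $J$ is an automorphism of $G_0$.

Since $M_0$ is aspherical, (a) and (b) show that $J$ is induced by a based
map $M_0\to M_0$ which takes each boundary component into itself. The
manifold $M_0$ has three boundary components, so it is not an $I$-bundle.
By Waldhausen's theorem~\cite[Theorem~6.1]{Wal}, the map is homotopic,
through maps preserving the boundary, to a homeomorphism $h$. During the
homotopy the base point travels along a path in the torus. Undoing this
path by an isotopy, we get $h_*=J$. By (a), $h$ preserves the orientation
and the oriented meridian. So it extends to a symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\psi$ be a weak parity, and let $H\subset\pi_0$ be given by
Lemma~\ref{lem:fixed}. Then $f_\psi(\K)=\K_H$ by Lemma~\ref{lem:cover}. A
symmetry $h$ is isotopic, relative to the base point, to a product
$h_0\times\mathrm{id}$. If $D$ is one of the diagrams considered in
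Lemma~\ref{lem:fixed}, then so is $h_0(D)$. The two have isomorphic Gauss
diagrams, and $\delta_{h_0(v)}=h_*\delta_v$. Since every element of
$\pi_0$ is some $\delta_v$, we get $h_*H=H$.

Conversely, let $H$ be symmetric. If $\Sigma_0=S^2$, take $\psi_0$.
Otherwise choose, for each realisation $(\Sigma,D)$ of $\K$, a chain
leading to it from $(\Sigma_0,D_0)$, and put
$$
H(\Sigma,D)=pJ\bigl(p_0^{-1}(H)\bigr)\subset\Pi(\Sigma,D).
$$
By Lemma~\ref{lem:chain}, another chain changes $J$ by precomposition
with an automorphism induced by a symmetry. Such an automorphism
preserves $p_0^{-1}(H)$. So $H(\Sigma,D)$ does not depend on the chain.
It contains $\kappa$ by (a), and it is preserved by every step of a
chain, including the inclusion of Lemma~\ref{lem:stab}.

Call $v$ even if the image of $\delta_v$ lies in $H(\Sigma,D)$. As in the
proof of Theorem~\ref{thm:main}, this rule depends only on the Gauss
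diagram, and Lemma~\ref{lem:cover} shows that it is a weak parity. On
$\Sigma_0$ it is the given rule.
\end{proof}

\begin{rk}
The smallest symmetric subgroup is $\langle\kappa\rangle$. So on an
irreducible realisation no weak parity erases a crossing which $\psi_0$
keeps. Theorem~\ref{thm:all} classifies the functorial images of $\K$. We
do not claim that a weak parity is determined by its values on
$\Sigma_0$.
\end{rk}

\section{Applications and limits}

\subsection{Detecting non-classical knots}

It is shown in~\cite{IMN} that parities vanish on classical knots. For
weak parities this property characterises them.

\begin{crl}
A virtual knot $\K$ is classical if and only if $f_\psi(\K)=\K$ for every
weak parity $\psi$ on $\K$. If $\K$ is not classical, then every diagram
of it has at least $2g(\K)-1$ crossings which are $\psi_0$-odd.
\end{crl}

\begin{proof}
By Lemma~\ref{lem:fixed} applied to the sphere, all crossings of a
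classical diagram are even for every weak parity. If $\K$ is not
classical, then $f_{\psi_0}(\K)\ne\K$ by Theorem~\ref{thm:main}.

On the Carter surface of a diagram $D$, the group $\pi$ is generated by
$\kappa$ and the elements $\delta_v$. So $\Pi$ is generated by $\kappa$
and the classes of the odd crossings. Bring this realisation to an
irreducible one $(\Sigma_1,D_1)$ by moves and destabilisations. By
Lemmas~\ref{lem:stab} and~\ref{lem:irr}, $\Pi$ is the free product of
$\pi_1\Sigma_1$ and a free group. Hence $\Pi$ needs at least $2g(\K)$
generators.
\end{proof}

\begin{exa}
The kernel of $\pi_0\to H_1(\Sigma_0,\Z_2)/[K_0]$ is symmetric. So there
is a weak parity on all diagrams of $\K$ whose odd crossings on
$\Sigma_0$ are exactly those where the homological parity of~\cite{IMN}
is non-zero. This holds even when symmetries force every characteristic
class to vanish.
\end{exa}

\subsection{What a projection cannot do}

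The diagram $f_{\psi_0}(D)$ represents a classical knot but need not be a
classical diagram. Also, $\psi_0$ uses the over- and undercrossing data.
Both features are unavoidable.

\begin{theorem}\label{thm:limits}
{\em 1)} There is no weak parity $\psi$ on the unknot such that
$f_\psi(D)$ is a classical diagram for every diagram $D$.

{\em 2)} Suppose that every virtual knot is given a weak parity $\psi$,
and that switching crossings of a diagram never changes the parities.
Then $f_\psi(\K)$ is non-classical for some $\K$.
\end{theorem}

\begin{proof}
Take a small circle on the torus and push two disjoint fingers out of it,
one along the meridian and one along the longitude. Let each finger end
by passing over the circle. We get a diagram $D$ of the unknot with two
crossings at the tip of each finger.

Retracting either finger leaves a diagram in an annulus, which is
classical. By Lemma~\ref{lem:fixed} its two crossings are even for every
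weak parity. So all four crossings of $D$ are even, and $f_\psi(D)=D$.
But $D$ contains two loops with intersection number $\pm1$, so it is not
a classical diagram. This proves 1).

Switch one crossing at each tip and call the result $D'$. Under the
assumption of 2), $f_\psi(D')=D'$. The knot of $D'$ lifts to a family of
closed curves in ${\mathbb R}^2\times I$, indexed by $\Z^2$. Each has
linking number $\pm1$ with its horizontal and vertical neighbours.

Suppose that the knot misses an essential vertical annulus after an
isotopy. The lifts of this annulus cut ${\mathbb R}^2\times I$ into
slabs, and linked curves lie in the same slab. So all the curves lie in
one slab. This is impossible, because some deck transformation moves that
slab. Hence the realisation of $D'$ on the torus is irreducible, and by
Kuperberg's theorem $D'$ represents a non-classical knot.
\end{proof}

In particular, no weak parity pulled back from flat or free knots solves
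the projection problem, however many times its functorial map is applied.

\end{document}
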